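\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mell}{M^{\mathrm{ell}}}
\newcommand{\Mhyp}{M^{\mathrm{hyp}}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sK}{\mathsf{K}}

\begin{document}
\title[Non-autonomous KAM theory: optimal decay rates]{Optimal decay rates in non-autonomous KAM theory for lower dimensional invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

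\begin{abstract}
A Hamiltonian system driven by a transient force may have whole tori of orbits that converge to an invariant torus of the unforced system. We determine how fast the force has to decay for this to happen near an isotropic quasiperiodic torus with an arbitrary constant normal matrix. The critical exponents depend only on the largest Jordan block on the imaginary axis, and each of them is optimal for every normal matrix. In the normally hyperbolic case, the exponential decay assumed by Scarcella and Trujillo is replaced by polynomial decay, and all asymptotic KAM tori are classified without any assumption on their rate of convergence. We also weaken the hypotheses that determine the transverse dynamics in the elliptic, hyperbolic and parabolic cases. The existence theorem holds in the H\"older, smooth and analytic classes, with no loss of derivatives.
\end{abstract}
\maketitle

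\section{Introduction}

Forces that fade with time occur when a molecule is hit by a laser pulse \cite{BdlL} or when a planetary system is visited by a comet. In such problems one wants to know which motions of the unforced system are limits of motions of the forced one.

In this work the unforced Hamiltonian has a lower dimensional invariant torus $\{p=z=0\}$, and the full Hamiltonian is
\[
H=\omega\cdot p+\tfrac12M\cdot z^2+O(p^2,pz,z^3)+a(q,t)+b(q,t)\cdot p+c(q,t)\cdot z+\tfrac12d(q,t)\cdot z^2 ,
\]
where $\partial_qa,b,c,d$ decay as $t\to+\infty$. We look for an \emph{asymptotic KAM torus}: a family of tori, carried by the flow, whose orbits converge to the quasiperiodic orbits on $\{p=z=0\}$.

For autonomous perturbations, the persistence of lower dimensional tori is a classical part of KAM theory; see Graff \cite{Gra} for the hyperbolic case and Eliasson \cite{Eli} for the elliptic one. The non-autonomous theory began with Fortunati--Wiggins \cite{FW} and Canadell--de la Llave \cite{CdlL}, who considered exponentially decaying perturbations. For Lagrangian tori, Scarcella \cite{Sca} showed that polynomial decay is enough.

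The closest works to ours are two papers of Scarcella and Trujillo. In \cite{ST1} they construct asymptotic KAM tori in the elliptic case under polynomial decay. In the hyperbolic case they require the decay $e^{-\lambda t}$, with $\lambda$ larger than the top normal exponent $\Omega_*$. Under stronger assumptions they prove that these tori are \emph{asymptotically elliptic} or \emph{hyperbolic}. In \cite{ST2} they treat the parabolic case.

The table compares those results with ours. A quadruple means that $\partial_qa,b,c,d$ are bounded by negative powers of $t$ with exponents larger than its entries. The integer $k$ is the size of the largest Jordan block of $JM$ on the imaginary axis, and $\kappa=\max\{k,1\}$.
\begin{center}
\small
\begin{tabular}{lll}
\hline
 & \cite{ST1,ST2} & this paper\\
\hline
existence, hyperbolic & $e^{-\lambda t}$, $\lambda>\Omega_*$ & $(2,1,1,0)$, optimal\\
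existence, arbitrary $M$ & not treated & $(\kappa+k+1,1,\kappa+k,k)$, optimal\\
existence, elliptic & $(3,1,2,1)$ & the same, proved optimal\\
\quad autonomous non-resonant $H_0$ & $(3,1,2,1)$ & $(2,1,\frac32,1)$, optimal\\
existence, parabolic & $(5,1,4,2)$ & the same, proved optimal\\
asymptotically hyperbolic & $\lambda>2\Omega_*$ & $\lambda>\Omega_*$, optimal\\
asymptotically elliptic & $(4,1,3,2)$ & $(3,1,2,1)$\\
asymptotically parabolic & $(7,1,6,4)$ & $(6,1,5,3)$\\
\hline
\end{tabular}
\end{center}

Existence (Theorem \ref{thm:A}) is proved by the Lyapunov--Perron method \cite{Cop}, one orbit at a time, with the asymptotic phase as a parameter. Stable directions are integrated from a finite time, which is why exponential decay is not needed. Central directions are rescaled by powers of $t$, as is done for blocks of size two in \cite{ST2}. For the transverse dynamics (Theorem \ref{thm:B}) we combine the symplectic frame of \cite{ST1} with asymptotic integration in the manner of Levinson \cite{Lev}.

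In \cite{ST1,ST2}, uniqueness is proved among tori that converge at a prescribed rate. In the hyperbolic case we remove this restriction and describe \emph{all} asymptotic KAM tori (Theorem \ref{thm:C}). The corresponding statement for single orbits is false, so a global argument is required. We use the classical description of whiskers by solutions of the Hamilton--Jacobi equation, whose differences solve a transport equation; see for instance \cite{LMS}. Theorem \ref{thm:D} rests on one step of Birkhoff normal form, and Theorem \ref{thm:E} provides the counterexamples at the critical exponents.

The results are stated in Section \ref{sc:results}. Theorems \ref{thm:A}--\ref{thm:E} are proved, in this order, in Sections \ref{sc:exist}--\ref{sc:sharp}. Appendix \ref{app} contains the fixed point lemma used throughout.

\section{Main results}\label{sc:results}

Let $n\ge1$, $m\ge0$, $\T^n=\R^n/2\pi\Z^n$ and $I_T=[T,+\infty)$, and let $B\subset\R^n\times\R^{2m}$ be a ball around the origin. With $J$ the standard symplectic matrix of size $2m$, the vector field $X_H$ on $\T^n\times B$ is
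\[
\dot q=\partial_pH,\qquad \dot p=-\partial_qH,\qquad \dot z=J\partial_zH .
\]
We put $f^t=f(\cdot,t)$. The notation $f=O_\sigma(g)$ means that $f$ is continuous and $|f^t|_{C^\sigma}\le Cg(t)$. We write $f=o_\sigma(g)$ if in addition $|f^t|_{C^\sigma}/g(t)\to0$. By interpolation, the space derivatives of such an $f$ of order less than $\sigma$ are jointly continuous.

\subsection{H\"older setting}

Fix a real number $\sigma\ge1$, a vector $\omega\in\R^n$ and any real symmetric matrix $M$ of size $2m$. We consider continuous Hamiltonians $H=H_0+P$ on $\T^n\times B\times I_1$, where
\begin{align}
H_0&=\omega\cdot p+\tfrac12M\cdot z^2+R,\quad R=R_1\cdot p^2+R_2\cdot(p,z)+R_3\cdot z^3,\quad R_i=O_{\sigma+1}(1),\label{eq:H0}\\
P&=a(q,t)+b(q,t)\cdot p+c(q,t)\cdot z+\tfrac12d(q,t)\cdot z^2.\label{eq:P}
\end{align}
The multilinear forms $R_i$ may depend on $(q,p,z,t)$, and $d$ is symmetric. The cases of \cite{ST1} are $\Mell=\mathrm{diag}(\Omega,\Omega)$ and $\Mhyp=\mathrm{diag}(\Omega,-\Omega)$, with $\Omega=\mathrm{diag}(\Omega_1,\dots,\Omega_m)$ positive. We put $\Omega_*=\max\Omega_i$ and $\Lambda=JM$.

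\begin{definition}[\cite{CdlL,ST1}]
A \emph{$C^\sigma$ asymptotic KAM torus} is a $C^1$ family of embeddings $\varphi^t=(\mathrm{id}+u^t,v^t,w^t):\T^n\to\T^n\times B$, $t\in I_T$, such that $u,v,w=o_\sigma(1)$ and $X_H\circ\varphi=\partial_q\varphi\cdot\omega+\partial_t\varphi$.
\end{definition}

The last equation says that $\gamma_\theta(t)=\varphi^t(\theta+\omega t)$ is an orbit for every $\theta\in\T^n$. The substitution $q=\theta+\omega t$ preserves all our norms. We therefore regard $u,v,w$ and similar objects as functions of $(\theta,t)$, and a dot means $\partial_t$ at fixed $\theta$.

Let $\Phi(t,t_0)$ be the fundamental solution of $\dot\eta=DX_H(\gamma_\theta(t),t)\eta$. A \emph{model} is a bounded continuous matrix function of $(\theta,t)$ of the form
\begin{equation}\label{eq:model}
A=\begin{pmatrix}0&a_{12}&a_{13}\\0&0&0\\0&a_{32}&\Lambda\end{pmatrix}.
\end{equation}
We write $\Phi_A$ for its fundamental solution, and $\pi_z$ for the projection onto the $z$ components.

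\begin{definition}\label{def:type}
A \emph{conjugacy} to a model $A$ is a $C^1$ family $S(\theta,t)$ of invertible matrices, defined for large $t$, with $\Phi(t,t_0)=S^t\Phi_A(t,t_0)(S^{t_0})^{-1}$. The torus $\varphi$ is \emph{asymptotically reducible} if there are a model and a symplectic conjugacy with $S-\Id=o_1(1)$. It is \emph{asymptotically of type $M$} if there are a model and a conjugacy with
\begin{equation}\label{eq:type}
\lim_{t\to+\infty}\big|\pi_z\Phi(t,t_0)-\pi_z\Phi_A(t,t_0)(S^{t_0})^{-1}\big|=0 .
\end{equation}
\end{definition}

For the matrices $M$ of \cite{ST1,ST2}, the second notion is precisely that of an asymptotically elliptic, hyperbolic or parabolic torus.

Split $\R^{2m}=E^c\oplus E^h$, where $E^c$ is the spectral subspace of $\Lambda$ for the imaginary axis and $E^h$ is the complementary one. Write $\Lambda|_{E^c}=\Lambda_0+N$ with $\Lambda_0$ semisimple, $N$ nilpotent and $[\Lambda_0,N]=0$. Let $k$ be the size of the largest Jordan block of $N$, with $k=0$ if $E^c=0$, and set
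\[
\kappa=\max\{k,1\},\qquad \nu=\min\{k,1\}=k+1-\kappa .
\]
Fix a splitting $E^c=E_0\oplus\dots\oplus E_{k-1}$ with $\Lambda_0E_j\subset E_j$, $NE_0=0$ and $NE_j\subset E_{j-1}$. A real Jordan basis provides one. Let $D_t$ be multiplication by $t^j$ on $E_j$ and the identity on $E^h$. In the hyperbolic case ($k=0$) and in the elliptic case ($k=1$) we have $D_t=\Id$.

Decay is measured by a continuous weight $\rho:I_1\to(0,\infty)$ and a time scale $\tau=\tau(t)$, of one of two kinds.
\begin{itemize}
\item \emph{Tempered weights.} The function $\rho$ is integrable, $t^\kappa\rho$ is non-increasing with limit $0$, and $t^L\rho$ is non-decreasing for some $L$. We put $\tau=t$ and $\lambda=0$.
\item \emph{Exponential weights.} Here $\rho=e^{-\lambda t}$, where $\lambda>0$ and no eigenvalue of $\Lambda$ has real part $-\lambda$. We put $\tau=1$.
\end{itemize}
Let $\Pi^-$ be the spectral projection of $\Lambda$ for the half-plane $\{\mathrm{Re}<-\lambda\}$, and $E^-$ its range. Finally, $\beta$ denotes a positive continuous integrable function on $I_1$ that tends to $0$.

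\begin{theoremx}\label{thm:A}
Let $H$ be given by \eqref{eq:H0}--\eqref{eq:P}, and suppose that
\begin{equation}\label{eq:hyp}
\begin{aligned}
\partial_qa&=O_\sigma(\tau^{-k-1}\rho),& b&=O_{\sigma+1}(\beta),\\
D_\tau Jc&=O_{\sigma+1}(\tau^{-\nu}\rho),\qquad& D_\tau JdD_\tau^{-1}&=o_{\sigma+1}(\tau^{-\nu}).
\end{aligned}
\end{equation}
For every large $K$ there is $T_0$ with the following property. For $T\ge T_0$ and $\xi\in C^\sigma(\T^n,E^-)$ with $|\xi|_{C^0}\le K\rho(T)$, there is exactly one $C^\sigma$ asymptotic KAM torus $\varphi_{T,\xi}$ on $I_T$ with
\begin{equation}\label{eq:box}
\Pi^-w^T=\xi,\qquad |u|\le1,\qquad |v|\le K\tau^{-k}\rho,\qquad |D_\tau w|\le K^2\rho .
\end{equation}
It satisfies
\begin{equation}\label{eq:rates}
u=O_\sigma\Big(\int_t^\infty(\beta+\rho)\Big),\qquad v=O_\sigma(\tau^{-k}\rho),\qquad D_\tau w=O_\sigma(\rho).
\end{equation}
Every $C^\sigma$ asymptotic KAM torus with $v=O_0(\tau^{-k}\rho)$ and $D_\tau w=O_0(\rho)$ agrees with some $\varphi_{T,\xi}$ for large $t$. If $E^-=0$, there is only one such torus.
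\end{theoremx}

Since $|D_t|\le Ct^{\kappa-1}$ and $|D_t^{-1}|\le C$, condition \eqref{eq:hyp} holds with $\rho=t^{-\ell}$ whenever $\ell>\kappa$ and
\begin{equation}\label{eq:powers}
\partial_qa=O_\sigma(t^{-\ell-k-1}),\quad b=O_{\sigma+1}(\beta),\quad c=O_{\sigma+1}(t^{-\ell-k}),\quad d=o_{\sigma+1}(t^{-k}).
\end{equation}
In the hyperbolic case it is thus enough that $\partial_qa=O(t^{-\ell-1})$ and $b,c=O(t^{-\ell})$ for some $\ell>1$, and that $d\to0$.

\begin{remark}
The existence statements of Theorems A and B of \cite{ST1} are the cases $M=\Mell$, $\rho=t^{-\ell-l}$ and $M=\Mhyp$, $\rho=e^{-\lambda t}$ with $\lambda>\Omega_*$. Those of \cite{ST2} correspond to $k=1$ when $M=0$, and otherwise to $k=2$ with $D_t(x,y)=(tx,y)$. By Taylor's formula, the regularity assumed there to obtain a $C^s$ torus implies ours with $\sigma=s+1$. So we gain one derivative: the torus is as smooth as the vector field.
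\end{remark}

\begin{theoremx}\label{thm:B}
Let $\sigma\ge2$, and let $\varphi$ be any torus given by Theorem \ref{thm:A}. Suppose that $D_\tau JdD_\tau^{-1}=O_{\sigma+1}(\delta)$, where $\delta$ is positive and non-increasing.
\begin{enumerate}
\item If $\rho$ is tempered, $\Lambda$ is diagonalizable over $\C$ and $\delta$ is integrable, then $\varphi$ is asymptotically reducible.
\item If $\rho$ is tempered, $E^c=\R^{2m}\neq0$ and $\int_1^\infty t^{k-1}(\delta+t^{k-1}\rho)\,dt<\infty$, then $\varphi$ is asymptotically reducible and asymptotically of type $M$.
\item If $\rho=\delta=e^{-\lambda t}$ and $\lambda$ exceeds the real parts of all eigenvalues of $\Lambda$, then $\varphi$ is asymptotically reducible and asymptotically of type $M$, by one and the same conjugacy.
\end{enumerate}
\end{theoremx}

In particular, \emph{in both Theorems A and B of \cite{ST1}, the conclusion of the second item holds under the hypotheses of the first}. In the parabolic case, Item (2) saves one power of $t$ in the assumptions of \cite{ST2} on $\partial_qa$, $c$ and $d$.

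\begin{remark}
In Item (2) the two properties are obtained with different conjugacies. The one giving \eqref{eq:type} may be unbounded. The definition in \cite{ST1,ST2} allows this, although the conjugacy constructed in \cite{ST1}, under stronger hypotheses, tends to the identity.
\end{remark}

In the next theorem, nothing is assumed about the speed at which the tori converge.

\begin{theoremx}\label{thm:C}
Let $k=0$ and $\sigma\ge2$, and assume \eqref{eq:hyp} with a tempered weight. There is $\mu>0$, depending only on $M$, such that any two $C^1$ asymptotic KAM tori satisfy $|\varphi_1^t-\varphi_2^t|_{C^0}=O(e^{-\mu t})$. For $1\le\sigma'\le\sigma$, the $C^{\sigma'}$ asymptotic KAM tori are, for large $t$, exactly the tori $\varphi_{T,\xi}$ with $\xi\in C^{\sigma'}(\T^n,E^-)$. If $m=0$, the asymptotic KAM torus is unique.
\end{theoremx}

There is no such statement for single orbits. For $H=\frac12p^2\sin q$, the orbit $(q,p)=(0,2/t)$ converges to a fixed point on the torus $\{p=0\}$, but not exponentially.

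When $H_0$ is autonomous, the elliptic exponents can be lowered for every $\omega$ and almost every $\Omega$.

\begin{theoremx}\label{thm:D}
Let $M=\Mell$, and let $H_0$ be autonomous and $C^\infty$. Assume that, for some $\gamma_0,\tau_0>0$,
\begin{equation}\label{eq:melnikov}
\Big|\omega\cdot j+\sum_il_i\Omega_i\Big|\ge\gamma_0(1+|j|)^{-\tau_0}\qquad\text{for all } j\in\Z^n,\ l\in\Z^m \text{ with } |l|_1\in\{1,3\}.
\end{equation}
Suppose that $\rho$ is tempered and
\[
\partial_qa=O_\sigma(\rho/t),\quad b=O_{\sigma+1}(\beta),\quad c=O_{\sigma+1}(\sqrt\rho/t),\quad d=o_{\sigma+1}(1/t).
\]
Then there is a $C^\sigma$ asymptotic KAM torus with $v=O_\sigma(\rho)$ and $w=O_\sigma(\sqrt\rho)$.
\end{theoremx}

The last theorem shows that none of the critical exponents for existence can be lowered. Its examples are analytic, and its bounds hold for every $\sigma$.

\begin{theoremx}\label{thm:E}
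Fix any $\omega$ and $M$. In each of the following cases there is a Hamiltonian \eqref{eq:H0}--\eqref{eq:P} that has no asymptotic KAM torus:
\begin{enumerate}
\item $P=a$, with $\partial_qa=O(t^{-\kappa-k-1})$;
\item $P=b\cdot p$, with $b=O(t^{-1})$, and $R=0$;
\item $m\ge1$ and $P=c\cdot z$, with $c=O(t^{-\kappa-k})$;
\item $k\ge1$, $R=0$ and $P=c\cdot z+\frac12d\cdot z^2$, with $d=O(t^{-k})$ and $c=O(t^{-L})$ for any prescribed $L>0$;
\item $m\ge1$, $M=\Mell$, $H_0$ is autonomous, and either $P=a$ with $\partial_qa=O(t^{-2})$, or $P=c\cdot z$ with $c=O(t^{-3/2})$.
\end{enumerate}
Moreover:
\begin{enumerate}
\setcounter{enumi}{5}
\item for $M=\Mhyp$ there is a Hamiltonian with $P=\frac12d\cdot z^2$ and $d=O(e^{-\Omega_*t})$ for which no asymptotic KAM torus is asymptotically hyperbolic;
\item whenever $k\ge1$, the first conclusion of Theorem \ref{thm:C} fails for some $H_0$, with $P=0$.
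\end{enumerate}
\end{theoremx}

For $k\geq1$, the Hamiltonian $H_0$ in (1), (3) and (7) may depend quasiperiodically on time, as is allowed in \cite{ST1,ST2}.

\subsection{Smooth and analytic settings}

\begin{proposition}\label{prop:reg}
If the hypotheses of Theorem \ref{thm:A} hold for every $\sigma$ and $\xi$ is $C^\infty$, then $\varphi_{T,\xi}$ satisfies \eqref{eq:rates} for every $\sigma$, with $K$ and $T_0$ independent of $\sigma$.

Suppose instead that the data are real analytic and satisfy the hypotheses in the supremum norm on a complex neighbourhood of width $s_0$. Then, for each $s_1<s_0$, Theorem \ref{thm:A} holds with $\xi$ and $\varphi^t_{T,\xi}$ real analytic and measured in the supremum norm on $\{|\mathrm{Im}\,q|<s_1\}$.
\end{proposition}

\section{Construction of asymptotic KAM tori}\label{sc:exist}

We prove Theorem \ref{thm:A} and Proposition \ref{prop:reg}, assuming a linear estimate whose proof closes the section. Put $V=\tau^{-k}\rho$ and
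\[
\mathcal G(t,s)=\begin{cases}e^{(t-s)\Lambda}\Pi^-,& s\le t,\\ -e^{(t-s)\Lambda}(\Id-\Pi^-),& s>t.\end{cases}
\]

\begin{lemma}\label{lem:green}
There is $C_0$ such that, for all $t\ge T\ge1$,
\begin{gather*}
\int_t^\infty\frac{V}{\tau}\le C_0V(t),\qquad |e^{(t-T)\Lambda}\Pi^-|\,\rho(T)\le C_0\rho(t),\\
\int_T^\infty\big|D_{\tau(t)}\mathcal G(t,s)D_{\tau(s)}^{-1}\big|\,\tau(s)^{-\nu}\rho(s)\,ds\le C_0\rho(t).
\end{gather*}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:A}}

Write $X_H=(\omega,0,\Lambda z)+F$, so that
\[
F_1=\partial_p(R+P),\qquad F_2=-\partial_q(R+P),\qquad F_3=J\partial_z(R+P).
\]
Given $K\ge1$, substitute
\begin{equation}\label{eq:scale}
q=\theta+\omega t+\hat u,\qquad p=KV\hat v,\qquad z=K^2\rho\,D_\tau^{-1}\hat w .
\end{equation}
Here $\chi=(\hat u,\hat v,\hat w)$ lies in the unit ball $\mathcal Y$ of the norm $\max\{|\hat u|,|\hat v|,|\hat w|\}$. We take $T$ so large that, on $I_T$, the scaling factors have norm at most $1$ and $(p,z)\in B$. Consider the system
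\begin{equation}\label{eq:LP}
\begin{gathered}
\hat u(t)=-\int_t^\infty F_1\,ds,\qquad \hat v(t)=-\frac1{KV(t)}\int_t^\infty F_2\,ds,\\
\hat w(t)=\frac1{K^2\rho(t)}\Big(e^{(t-T)\Lambda}\xi+\int_T^\infty D_{\tau(t)}\mathcal G(t,s)F_3\,ds\Big).
\end{gathered}
\end{equation}

We claim that, as functions of $(\theta,\chi)\in\T^n\times\mathcal Y$ and for $r\in\{1,\sigma\}$,
\begin{equation}\label{eq:F}
\begin{aligned}
|F_1|_{C^r}&\le CK^2(\beta+\rho),\\
|F_2|_{C^r}&\le(C+o(1))\,V/\tau+CK\beta V,\\
|D_\tau F_3|_{C^r}&\le(CK+o(1))\,\tau^{-\nu}\rho .
\end{aligned}
\end{equation}
Here $C$ does not depend on $K$, and $o(1)$ refers to $t\to\infty$ with $K$ fixed.

Each first derivative of $R$ is a sum of monomials in $(p,z)$ whose coefficients are $O_\sigma(1)$. After the substitution the coefficients are still bounded in $C^r$, each factor $p$ has norm $O(KV)$, and each factor $z$ has norm $O(K^2\rho)$. All monomials of $\partial_pR$ have positive degree, which gives the first line.

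In $F_2$, the terms $\partial_qa$ and $\partial_qb\cdot p$ contribute $CV/\tau$ and $CK\beta V$. By \eqref{eq:hyp} we have $c=O_{\sigma+1}(\tau^{-\nu}\rho)$ and $dD_\tau^{-1}=O_{\sigma+1}(\tau^{-\nu})$. So, up to constants depending on $K$, the other terms are bounded as follows:
\begin{align*}
\partial_qc\cdot z,\ \partial_qd\cdot z^2&:\qquad \tau^{-\nu}\rho^2=(V/\tau)\,\tau^\kappa\rho,\\
p^2,\ pz&:\qquad V\rho=(V/\tau)\,\tau\rho,\\
z^3&:\qquad \rho^3=(V/\tau)\,\tau^{k+1}\rho^2 .
\end{align*}
All three are $o(V/\tau)$, because $\tau^\kappa\rho\to0$ and $k+1\le2\kappa$.

In $D_\tau F_3$, the terms $D_\tau Jc$ and $D_\tau Jdz$ contribute $(C+o(1))\tau^{-\nu}\rho$. Each monomial of $\partial_zR$ contains $p$ or $z^2$. Hence $D_\tau J\partial_zR$ is bounded by
\[
C\tau^{\kappa-1}(KV+K^4\rho^2)=C(K+K^4\tau^k\rho)\,\tau^{-\nu}\rho .
\]
This proves \eqref{eq:F}.

System \eqref{eq:LP} has the form \eqref{eq:fp} of the appendix. By \eqref{eq:F} with $r=1$ and Lemma \ref{lem:green}, both quantities in \eqref{eq:small} are at most $C/K+o(1)$ as $T\to\infty$. We choose first $K$ and then $T_0$ to make them at most $\frac12$. Condition \eqref{eq:smooth} follows from \eqref{eq:F} with $r=\sigma$. Lemma \ref{lem:fp} now gives a unique solution $\chi$ with values in $\mathcal Y$, and $\sup_t|\chi^t|_{C^\sigma}<\infty$. This yields the bounds on $v$ and $w$ in \eqref{eq:rates}. The bound on $u$ then follows from the first equation of \eqref{eq:LP}.

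Differentiating \eqref{eq:LP} shows that \eqref{eq:scale} defines an orbit $\gamma_\theta$ satisfying \eqref{eq:box}. By Remark \ref{rmk:joint} it is $C^1$ in $(\theta,t)$. The map $\theta\mapsto\gamma_\theta(t)$ is an embedding for large $t$ by \eqref{eq:rates}. It is therefore an embedding for all $t\ge T$, since these maps differ by the flow. We have obtained $\varphi_{T,\xi}$.

Conversely, let a torus satisfy \eqref{eq:box}. Since $u,v\to0$, the first two equations of \eqref{eq:LP} hold. In the original variables, the difference of the two sides of the third equation solves $\dot z=\Lambda z$, lies in $\ker\Pi^-$ and is $O(\rho)$. Such a solution vanishes. So the torus is $\varphi_{T,\xi}$. Finally, a torus with $v=O_0(V)$ and $D_\tau w=O_0(\rho)$ satisfies \eqref{eq:box}, with $|\xi|_{C^0}\le K\rho(T)$, for all large $K$ and $T$. This proves the last two assertions. \qed

\subsection{Proof of Proposition \ref{prop:reg}}

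The choice of $K$ and $T_0$ used only $r=1$, which gives the smooth case. In the analytic case, replace $\hat u$ by $\frac12(s_0-s_1)\hat u$ in \eqref{eq:scale}. Let $|\mathrm{Im}\,\theta|<s_1$, and let $\chi$ range over the complex unit ball. Cauchy's inequalities give \eqref{eq:F} with $r=1$ on this domain. So \eqref{eq:LP} is again a uniform contraction for large $K$ and $T$. Its iterates starting from $0$ are holomorphic in $\theta$ and real for real $\theta$, and so is their limit. \qed

\subsection{Proof of Lemma \ref{lem:green}}

For an exponential weight, $D_\tau=\Id$ and $|\mathcal G(t,s)|e^{\lambda(t-s)}\le Ce^{-\mu|t-s|}$ for some $\mu>0$. The three bounds follow.

Let $\rho$ be tempered. Both $t\rho$ and $tV$ are non-increasing, so $\int_t^\infty\rho(s)s^{-1}ds\le\rho(t)$, and likewise for $V$. On $E^h$ we use $|\mathcal G(t,s)|\le Ce^{-\mu|t-s|}$ together with $\rho(s)\le(1+|t-s|)^L\rho(t)$, which holds for all $s,t\ge1$. On $E^c$, the identity $D_sND_s^{-1}=N/s$ gives
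\[
\mathcal E(t,s):=D_te^{(t-s)\Lambda}D_s^{-1}=e^{(t-s)\Lambda_0}D_{t/s}\,e^{(t-s)N/s}.
\]
Consequently, on $E^c$,
\begin{equation}\label{eq:E}
|\mathcal E(t,s)|\le C,\qquad|\mathcal E(s,t)|=|\mathcal E(t,s)^{-1}|\le C(s/t)^{k-1}\qquad(1\le t\le s).
\end{equation}
The contribution of $E^c$ to the third bound is thus at most $C\int_t^\infty\rho(s)s^{-1}ds\le C\rho(t)$. \qed

\section{Analysis of the transverse dynamics}\label{sc:trans}

This section contains the proof of Theorem \ref{thm:B}. Second derivatives of $H$ are denoted by subscripts and evaluated along $\gamma_\theta(t)$. They are bounded in each of the three cases.

\subsection{A symplectic frame}

The columns of $\partial_\theta\gamma$ solve the linearized equation. Their symplectic products are constant in time and tend to $0$, so they vanish. It follows, by taking products of columns, that the matrix
\[
S_0=\begin{pmatrix}U&0&0\\ \partial_\theta v&U^{-\top}&W\\ \partial_\theta w&0&\Id\end{pmatrix},\qquad U=\Id+\partial_\theta u,\quad W=-U^{-\top}(\partial_\theta w)^\top J,
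\]
is symplectic for large $t$. This is the frame of \cite[Section 4]{ST1}. It is $C^1$, its time derivative is bounded, and $S_0-\Id=o_1(1)$.

The matrix $A_0=S_0^{-1}(DX_HS_0-\dot S_0)$ is bounded, continuous and Hamiltonian. Its first block column vanishes, and hence so does its second block row. The last block row of $S_0^{-1}$ is $(-\partial_\theta w\,U^{-1},0,\Id)$. So the $zz$ block of $A_0$ is $\Lambda+\mathcal B$, where
\[
\mathcal B=J(H_{zz}-M)+JH_{zp}W-\partial_\theta w\,U^{-1}(H_{pp}W+H_{pz})\in\mathfrak{sp}(2m,\R).
\]
Every monomial of $\partial_z^2R$ has positive degree. Thus \eqref{eq:rates} gives $\mathcal B=Jd+O_1(\rho)$, and
\begin{equation}\label{eq:Bsize}
D_\tau\mathcal BD_\tau^{-1}=O_1(\epsilon),\qquad \epsilon:=\delta+\tau^{\kappa-1}\rho .
\end{equation}

We remove $\mathcal B$ by a Cayley transform $\sK=(\Id+G)(\Id-G)^{-1}$, which is symplectic for small $G\in\mathfrak{sp}(2m,\R)$. We have $\dot\sK=2(\Id-G)^{-1}\dot G(\Id-G)^{-1}$. So the equation $\dot\sK=(\Lambda+\mathcal B)\sK-\sK\Lambda$ is equivalent to
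\begin{equation}\label{eq:G}
\dot G=[\Lambda,G]+\mathcal N(G),\qquad \mathcal N(G)=\tfrac12(\Id-G)\mathcal B(\Id+G).
\end{equation}
Note that $\mathcal N$ maps $\mathfrak{sp}(2m,\R)$ to itself. Suppose that $G=o_1(1)$ is a $C^1$ solution in $\mathfrak{sp}(2m,\R)$. Then
\begin{equation}\label{eq:S}
S=S_0\,\mathrm{diag}(\Id,\Id,\sK),\qquad A=S^{-1}(DX_HS-\dot S)
\end{equation}
are a symplectic conjugacy and a model, and $\varphi$ is asymptotically reducible.

\subsection{Proof of Items (1) and (3)}

In both cases $D_\tau=\Id$. For $\lambda'\ge0$, define $\mathcal G'$ like $\mathcal G$, using the operator $\mathrm{ad}_\Lambda=[\Lambda,\cdot\,]$ on $\mathfrak{sp}(2m,\R)$ and its spectral projection for $\{\mathrm{Re}<-\lambda'\}$. Equation \eqref{eq:G} follows from
\begin{equation}\label{eq:Gint}
G(t)=\int_{T'}^\infty\mathcal G'(t,s)\,\mathcal N(G(s))\,ds .
\end{equation}

For Item (1), take $\lambda'=0$. As $\mathrm{ad}_\Lambda$ is diagonalizable, $\mathcal G'$ is bounded for $s>t$ and is $O(e^{-\mu(t-s)})$ for $s\le t$, with $\mu>0$. Since $\epsilon$ is integrable, Lemma \ref{lem:fp} solves \eqref{eq:Gint} for large $T'$. Moreover
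\[
|G^t|_{C^1}\le C\int_{T'}^te^{-\mu(t-s)}\epsilon(s)\,ds+C\int_t^\infty\epsilon\longrightarrow0 .
\]

For Item (3), let $\lambda_*\ge0$ be the largest real part of an eigenvalue of $\Lambda$. Choose $\lambda'\in(\lambda_*,\lambda)$ such that no eigenvalue of $\mathrm{ad}_\Lambda$ has real part $-\lambda'$. Then $e^{\lambda'(t-s)}\mathcal G'(t,s)$ is bounded. In the unknown $e^{\lambda't}G$, the integrand of \eqref{eq:Gint} is $O_1(e^{-(\lambda-\lambda')s})$. So Lemma \ref{lem:fp} gives a solution $G=O_1(e^{-\lambda't})$ for large $T'$. Therefore
\[
\pi_z(S-\Id)=(\partial_\theta w,0,\sK-\Id)=O(e^{-\lambda't}).
\]
Integrating the triangular system \eqref{eq:model} gives $\Phi_A(t,t_0)=O(t^{2m+2}e^{\lambda_*t})$. Hence $\pi_z(S-\Id)\Phi_A\to0$, which is \eqref{eq:type}. \qed

\subsection{Proof of Item (2)}

We solve $G(t)=-\int_t^\infty e^{(t-s)\Lambda}\mathcal N(G(s))e^{(s-t)\Lambda}ds$. In the unknown $\chi=t^{k-1}D_tGD_t^{-1}$, this reads
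\[
\chi(t)=-\frac{t^{k-1}}2\int_t^\infty\mathcal E(t,s)\,(\Id-s^{1-k}\chi)\,D_s\mathcal BD_s^{-1}\,(\Id+s^{1-k}\chi)\,\mathcal E(s,t)\,ds .
\]
By \eqref{eq:E} and \eqref{eq:Bsize}, the integrand together with the prefactor is $O_1(s^{k-1}\epsilon(s))$, which is integrable. Lemma \ref{lem:fp} gives a solution on some $I_{T'}$, and the equation shows that $\chi=o_1(1)$. All iterates starting from $0$ have $G\in\mathfrak{sp}(2m,\R)$, so the limit does too. Hence $G=o_1(1)$, and $\varphi$ is asymptotically reducible. We increase $T'$ so that $|G|\le\frac12$, and record that
\begin{equation}\label{eq:K}
D_t(\sK-\Id)D_t^{-1}=o(t^{1-k}).
\end{equation}

We now prove \eqref{eq:type}. Let $S$ and $A$ be as in \eqref{eq:S}. By \eqref{eq:E} and variation of constants,
\[
\Phi_A(t,T')=\begin{pmatrix}\Id&O(t^{k+1})&O(t^k)\\0&\Id&0\\0&D_t^{-1}O(t^k)&e^{(t-T')\Lambda}\end{pmatrix},\qquad D_te^{(t-T')\Lambda}=O(t^{k-1}).
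\]
The matrix $\Psi=S\,\Phi_A(t,T')$ is a fundamental matrix of the linearized equation. Put $Z=\Psi_{zp}$, so that $Z(T')=0$. From \eqref{eq:rates}, \eqref{eq:K} and $t^k\rho\to0$ we get
\begin{gather}
\Psi_{zq}\to0,\qquad \Psi_{zz}-e^{(t-T')\Lambda}=\partial_\theta w\,O(t^k)+(\sK-\Id)e^{(t-T')\Lambda}\to0,\label{eq:cols}\\
\Psi_{qp}=O(t^{k+1}),\qquad\Psi_{pp}=O(1),\qquad D_tZ=O(t^k).\notag
\end{gather}
The linearized equation gives
\[
a'_{32}:=\dot Z-\Lambda Z=J\big(H_{zq}\Psi_{qp}+H_{zp}\Psi_{pp}+(H_{zz}-M)Z\big).
\]
Here $H_{zq}=\partial_qc+\partial_qd\,w+O(|v|+|w|^2)=O(\rho/t)$ and $(H_{zz}-M)D_t^{-1}=O(\delta+\rho)$. Also $t^k\delta$ is bounded, because $\delta$ is non-increasing and $t^{k-1}\delta$ is integrable. Hence $a'_{32}$ is bounded.

Let $A'$ be the model obtained from $A$ by replacing $a_{32}$ with $a'_{32}$. It is $C^1$ in $\theta$ with locally bounded derivative. So $S'=\Psi\,\Phi_{A'}(t,T')^{-1}$ is $C^1$, and it is a conjugacy to $A'$. By construction, $\pi_z\Phi_{A'}(t,T')=(0,Z,e^{(t-T')\Lambda})$. For $S'$ and $A'$, the expression in \eqref{eq:type} equals
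\[
\big(\pi_z\Psi(t)-\pi_z\Phi_{A'}(t,T')\big)\Psi(t_0)^{-1},
\]
which tends to $0$ by \eqref{eq:cols}. \qed

\section{Normally hyperbolic case}\label{sc:hyp}

In this section we prove Theorem \ref{thm:C}. We attach a Lagrangian stable manifold to each asymptotic KAM torus, and then show that it does not depend on the torus.

\subsection{An adapted norm}

The stable and unstable subspaces of $\Lambda$ are transverse and Lagrangian. After a linear symplectic change, $z=(x,y)$ and $\Lambda=\mathrm{diag}(\Lambda_s,\Lambda_u)$. Choose $\mu>0$ and inner products such that $\langle\Lambda_sx,x\rangle\le-2\mu|x|^2$ and $\langle\Lambda_uy,y\rangle\ge2\mu|y|^2$. Put $\varepsilon=\mu/100$ and
\[
\|(q,p,x,y)\|=\max\{\eta^2|q|,\ |p|,\ \eta|x|,\ \eta|y|\}.
\]

Let $F$ be as in Section \ref{sc:exist}. On $\{p=z=0\}$, the field $F$ and all blocks of $DF$ tend to $0$ as $t\to\infty$, except for the bounded blocks $\partial_pF_1$, $\partial_zF_1$ and $\partial_pF_3$. These three have size $O(\eta)$ in the new norm. Since $D^2F$ is bounded, we can choose $\eta$, then $r_0$ and $T$, so that
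\begin{equation}\label{eq:lip}
\|DF\|\le\varepsilon\qquad\text{for }\|(0,p,z)\|\le r_0,\ t\ge T.
\end{equation}
Below, $r\le r_0/4$ is small, and $T$ is then increased as needed.

\subsection{The stable manifold of an asymptotic KAM torus}

Put $\mathcal Q=\T^n\times\{\|x\|<r/2\}$ and $Q=(q,x)$.

\begin{lemma}\label{lem:whisker}
Let $\varphi$ be a $C^1$ asymptotic KAM torus. For every small $r$ and large $T$ there is a $C^1$ function $\mathcal S$ on $\mathcal Q\times(T,\infty)$, with $g=\partial_Q\mathcal S$ also of class $C^1$, such that:
\begin{enumerate}
\item $\partial_t\mathcal S+H(Q,\partial_Q\mathcal S,t)=0$;
\item $\|g(q,x,t)\|\le\|x\|+o(1)$, uniformly as $t\to\infty$;
\item the graph $\mathcal W_t=\{(p,y)=g(Q,t)\}$ contains $\varphi^t(\T^n)$, and each orbit starting on it is at distance $O(e^{-\mu t})$ from some $\gamma_\theta$, uniformly for a fixed starting time.
\end{enumerate}
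\end{lemma}

\begin{proof}
Define $\mathcal G$ as in Section \ref{sc:exist}, for the matrix $\mathrm{diag}(0,0,\Lambda)$ and the projection onto $x$. Then $\|\mathcal G(t,s)\|e^{\mu(t-s)}\le e^{-\mu|t-s|}$. For $t_0\ge T$, and $\xi$ in the $x$-space with $\|\xi\|<r$, consider
\begin{equation}\label{eq:fibre}
\zeta(t)=e^{(t-t_0)\Lambda_s}\xi+\int_{t_0}^\infty\mathcal G(t,s)\big[F(\gamma_\theta+\zeta,s)-F(\gamma_\theta,s)\big]ds .
\end{equation}
We apply Lemma \ref{lem:fp}, with regularity $1$ and parameters $(\theta,\xi)$, to $\chi=e^{\mu(t-t_0)}\zeta/2r$. Condition \eqref{eq:small} follows from \eqref{eq:lip}. Condition \eqref{eq:smooth} holds because $D^2F$ and $\partial_\theta\gamma$ are bounded. We obtain a unique solution with $\|\zeta\|\le2re^{-\mu(t-t_0)}$. It is $C^1$ in $(\theta,\xi)$ and vanishes for $\xi=0$, and $\gamma_\theta+\zeta$ is an orbit. Differentiating \eqref{eq:fibre} gives
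\begin{equation}\label{eq:dzeta}
\|\partial_\theta\zeta\|\le Cre^{-\mu(t-t_0)},\qquad\|\partial_\xi\zeta\|\le2e^{-\mu(t-t_0)},\qquad\|\partial_\xi(\zeta(t_0)-\xi)\|\le4\varepsilon/\mu,
\end{equation}
with $C$ independent of $r$ and $t_0$.

For $(\theta,x)\in\mathcal Q$, take $\xi=x-\pi_x\gamma_\theta(t_0)$ and put $\Gamma(\theta,x)=\gamma_\theta(t_0)+\zeta(t_0)$. The $x$ component of $\Gamma$ is $x$. For small $r$ and large $T$, its derivative is within $\frac1{10}$ of that of $(\theta,x)\mapsto(\theta,0,x,0)$. Hence the image of $\Gamma$ is the graph $\mathcal W_{t_0}$ of a $C^1$ map $g(\cdot,t_0)$ on $\mathcal Q$, with $\|\partial_Qg\|\le1$. This graph contains $\varphi^{t_0}(\T^n)$, which gives (2) and (3).

By \eqref{eq:dzeta}, a tangent vector to $\mathcal W_{t_0}$ stays bounded under the linearized flow, and its $(p,z)$ components tend to $0$. So the symplectic product of two such vectors vanishes. That is, $\partial_Qg$ is symmetric.

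For $t_1>t_0$, the restriction of $\zeta$ to $I_{t_1}$ solves \eqref{eq:fibre} with initial time $t_1$ and datum $\pi_x\zeta(t_1)$. By uniqueness, an orbit starting on $\mathcal W_{t_0}$ lies on $\mathcal W_{t_1}$ whenever $\|x(t_1)\|<r/2$. Over short times the flow is $C^1$ close to the identity. So, near any point of $\mathcal Q\times(T,\infty)$, the graphs $\mathcal W_t$ are the images under the flow of a single earlier graph. Thus $g$ is $C^1$ in $(Q,t)$ and its graph is invariant. Since $\partial_Qg$ is symmetric, invariance reads
\[
\partial_tg+\partial_Q\big[H(Q,g,t)\big]=0 .
\]
The periods of the closed form $g\cdot dQ$ are therefore constant in time. By (2), applied on $\{x=0\}$, they vanish. Choose a primitive at one time $t_1$, and set
\[
\mathcal S(Q,t)=\mathcal S(Q,t_1)-\int_{t_1}^tH(Q,g(Q,s),s)\,ds .
\]
Then $\partial_Q\mathcal S=g$, and (1) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

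Apply Lemma \ref{lem:whisker} to $\varphi_1$ and $\varphi_2$, with the same $r$ and $T$. The difference $\Delta=\mathcal S_1-\mathcal S_2$ satisfies
\[
\partial_t\Delta+Y\cdot\partial_Q\Delta=0,\qquad Y=\int_0^1\partial_{(p,y)}H\big(Q,g_2+s(g_1-g_2),t\big)\,ds .
\]
By \eqref{eq:lip} and Item (2) of the lemma, the $x$ component of $Y$ differs from $\Lambda_sx$ by at most $\varepsilon\|x\|+o(1)$. Along solutions of $\dot Q=Y$ we therefore have
\[
\tfrac d{dt}\|x\|\le-\mu\|x\|+o(1).
\]
For large $t_0$, every solution starting in $\mathcal Q$ at time $t_0$ thus stays in $\mathcal Q$ forever, and $x(t)\to0$.

Take two such solutions $Q(t)$ and $Q'(t)$. The number $\Delta(Q(t),t)-\Delta(Q'(t),t)$ does not depend on $t$. The two points can be joined by a path of bounded length on which $\|x\|\le\max\{\|x(t)\|,\|x'(t)\|\}$. On this path, $\partial_Q\Delta=g_1-g_2$ tends to $0$ uniformly. So the number is $0$. Hence $\Delta(\cdot,t_0)$ is constant, and the two graphs coincide at time $t_0$.

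By Item (3) of the lemma, each orbit of $\varphi_2$ is at distance $O(e^{-\mu t})$ from an orbit of $\varphi_1$. The two orbits have the same $\theta=\lim(q(t)-\omega t)$. This proves the first assertion.

Now take for $\varphi_1$ a torus given by Theorem \ref{thm:A}. Since $\rho(t)\ge\rho(1)t^{-L}$, every $C^1$ asymptotic KAM torus satisfies $v,w=O_0(\rho)$. The last part of Theorem \ref{thm:A}, with $\sigma'$ in place of $\sigma$, completes the proof. \qed

\section{Non-resonant elliptic case}\label{sc:ell}

In this section we prove Theorem \ref{thm:D}.

\subsection{Normal form of the unperturbed Hamiltonian}

Give $p$ weight $2$ and $z$ weight $1$. Let $\mathcal I_j$ be the ideal of smooth functions near the torus generated by the monomials of weight at least $j$. Then $\{\mathcal I_i,\mathcal I_j\}\subset\mathcal I_{i+j-2}$. Modulo $\mathcal I_4$ we have $H_0=H_2+H_3$, where
\[
H_2=\omega\cdot p+\tfrac12\Mell\cdot z^2,\qquad H_3=h_1(q)\cdot(p,z)+h_3(q)\cdot z^3 .
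\]
Use Fourier series in $q$ and the coordinates $x_j\pm\mathrm iy_j$. On functions of the same form as $H_3$, the operator $\{H_2,\cdot\}$ is then diagonal, and the moduli of its eigenvalues are the left-hand sides of \eqref{eq:melnikov}. So there is a real smooth $G_3$ of that form with $\{H_2,G_3\}=-H_3$.

The flow of $G_3$ fixes the torus pointwise, so it preserves $\mathcal I_1$. It changes $p$ by an element of $\mathcal I_1^2\subset\mathcal I_2$, because $\partial_qG_3\in\mathcal I_1^2$. Hence it preserves every $\mathcal I_j$. By Taylor's formula in the flow time, its time-one map $\Xi$ satisfies $H_0\circ\Xi-H_2\in\mathcal I_4$.

\subsection{Proof of Theorem \ref{thm:D}}

Subtracting a function of $t$, we may assume that $a=O_{\sigma+1}(\rho/t)$. Put $\tilde P=H\circ\Xi-H_2$ and $(F_1,F_2,F_3)=X_{\tilde P}$. With $\varsigma=K\sqrt\rho$, substitute
\[
q=\theta+\omega t+\hat u,\qquad p=\varsigma^2\hat v,\qquad z=\varsigma\hat w .
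\]
An element of $\mathcal I_j$ becomes $O(\varsigma^j)$ in every $C^r$ norm on $\T^n\times\mathcal Y$. Recall that $p\circ\Xi\in\mathcal I_2$, $z\circ\Xi\in\mathcal I_1$ and $t\rho\to0$. For $r\in\{1,\sigma\}$ and large $t$ we get
\[
|\tilde P|_{C^{r+1}}\le C\Big(\varsigma^4+\frac\rho t+\beta\varsigma^2+\frac{\sqrt\rho}t\,\varsigma+\frac{o(1)}t\,\varsigma^2\Big)\le\varsigma^2\epsilon,\qquad\epsilon=C\beta+\frac{C/K+o(1)}t ,
\]
with $C$ independent of $K$. Hence $|F_2|_{C^r}\le C\varsigma^2\epsilon$ and $|F_3|_{C^r}\le C\varsigma\epsilon$. For $F_1$ we use $\partial_p\mathcal I_4\subset\mathcal I_2$ and $\partial_p(P\circ\Xi)=(DP\circ\Xi)\,\partial_p\Xi$. They give $|F_1|_{C^r}\le C_K(\rho+\beta+\sqrt\rho/t)$, which is integrable.

Since $t\varsigma^2$ is non-increasing, $\varsigma(t)^{-j}\int_t^\infty\varsigma^j\epsilon\le C/K+o(1)$ for $j=1,2$. As $e^{t\Lambda}$ is bounded, Lemma \ref{lem:fp} applies, for large $K$ and then large $T$, to
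\[
\hat u=-\int_t^\infty F_1\,ds,\qquad\hat v=-\frac1{\varsigma^2}\int_t^\infty F_2\,ds,\qquad\hat w=-\frac1\varsigma\int_t^\infty e^{(t-s)\Lambda}F_3\,ds .
\]
As in Section \ref{sc:exist}, the solution is a $C^\sigma$ asymptotic KAM torus of $H\circ\Xi$, with $v=O_\sigma(\rho)$ and $w=O_\sigma(\sqrt\rho)$. The map $\Xi$ fixes the torus and preserves $\mathcal I_1$ and $\mathcal I_2$. So the image under $\Xi$ is an asymptotic KAM torus of $H$ with the same bounds. \qed

\section{Optimality of the decay rates}\label{sc:sharp}

We prove Theorem \ref{thm:E}. Put $\vartheta=q_1-\omega_1t$. An asymptotic KAM torus contains an orbit along which
\begin{equation}\label{eq:orbit}
\vartheta\to0,\qquad p\to0,\qquad z\to0 .
\end{equation}
For Items (1)--(5) we show that no such orbit exists.

\subsection{Divergence of the phase}

For Item (2), take $P=p_1/t$. Then $\dot\vartheta=1/t$. This example is in \cite{Sca}.

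Take $R=\frac12p_1^2$ and $P=t^{-2}\sin\vartheta$. Then \eqref{eq:orbit} forces $\dot\vartheta=p_1=\int_t^\infty s^{-2}\cos\vartheta\,ds\sim1/t$, a contradiction. This gives Item (1) for $k=0$ and the first half of Item (5).

For Item (3) with $k=0$, take a unit vector $e$, and let $R=p_1\,e\cdot z$ and $Jc=t^{-1}\Lambda e$. Then \eqref{eq:orbit} forces $p\equiv0$, and $\frac d{dt}(\vartheta-e\cdot\Lambda^{-1}z)=-1/t$.

For the second half of Item (5), take $R=p_1|z|^2$ and $Jc=t^{-3/2}e^{t\Lambda}e$. Here $e^{t\Lambda}$ is orthogonal. Then \eqref{eq:orbit} forces $p\equiv0$ and $z=-2t^{-1/2}e^{t\Lambda}e$, so that $\dot\vartheta=4/t$.

\subsection{Reduction to a scalar equation}

Let $k\ge1$ and $\varpi(z,z')=z\cdot J^{-1}z'$. The space $E^c$ is symplectic and $\varpi$-orthogonal to $E^h$, and $\Lambda_0$ and $N$ are Hamiltonian on it. We apply the normal form of nilpotent Hamiltonian operators \cite{Wil,BC} to a block of maximal size. It gives $e,e'\in E^c$ such that, for all $j\ge0$:
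\begin{itemize}
\item $\varpi(N^je',e)$ equals $1$ if $j=k-1$, and $0$ otherwise;
\item if $k$ is even, then $e'=\pm e$;
\item if $k$ is odd, then $\varpi(N^je,e)=\varpi(N^je',e')=0$.
\end{itemize}

Define the linear forms $\sx=\varpi(z,e^{t\Lambda_0}e)$ and $\sy=\varpi(z,e^{t\Lambda_0}e')$. Their coefficients are bounded in $t$. Given $g(\sx,p_1,t)$, add to $\omega\cdot p+\frac12M\cdot z^2$ the term
\[
\Gamma_g=\pm\int_0^{\sx}g\quad(k\text{ even, with the sign above}),\qquad\Gamma_g=\sy\,g\quad(k\text{ odd}).
\]
The choices $g=\sx^2$ and $g=p_1$ give terms allowed in $R$. The choices $g=f(t)$ and $g=f(t)\sx$ give terms $c\cdot z$ and $\frac12d\cdot z^2$, with $c,d=O(|f|)$.

Write the $E^c$ component of $z$ as $e^{t\Lambda_0}\zeta$. Then $\dot\zeta=N\zeta+ge'+he$, where $h=0$ for even $k$ and $h=\sy\,\partial_\sx g$ for odd $k$. Consequently
\begin{equation}\label{eq:scalar}
\sx^{(j)}=\varpi(N^j\zeta,e)\quad(0\le j<k),\qquad\sx^{(k)}=g .
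\end{equation}
In particular, \eqref{eq:orbit} implies that $\sx^{(j)}\to0$ for $j<k$.

\subsection{Proof of Items (1) and (3) for $k\ge1$}

Let $c_k=(k-1)!/(2k-1)!$ and $C_1=c_k^{-2}$. For Item (3), take $g=(-1)^k(\sx^2+C_1t^{-2k})$. For Item (1), take $g=(-1)^k(\sx^2+p_1)$ and $a=4kC_1t^{-2k-1}\sin\vartheta$. In the latter case \eqref{eq:orbit} gives $p_1\ge C_1t^{-2k}$ for large $t$.

In both cases, $(-1)^k\sx^{(k)}\ge\sx^2+C_1t^{-2k}$ on some $I_T$. Integrating $k$ times from infinity,
\[
\sx(t)\ge\int_t^\infty\frac{(s-t)^{k-1}}{(k-1)!}\big(\sx(s)^2+C_1s^{-2k}\big)\,ds .
\]
The same integral of $s^{-2k}$ equals $c_kt^{-k}$. So the number $\alpha=\inf_{t\ge T}t^k\sx(t)\ge0$ satisfies $\alpha\ge c_k(\alpha^2+C_1)$. This is impossible, since $4c_k^2C_1>1$.

\subsection{Proof of Item (4)}

Let $\psi(t)=\exp h_0(\log t)$, where $h_0(s)=2Ls\sin\log(1+s)$. All derivatives of $h_0$ of positive order are bounded on $[0,\infty)$, so $\psi^{(j)}=O(t^{-j}\psi)$. Take
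\[
g=(-1)^k\frac{\psi^{(k)}}\psi\,\sx+t^{-L}.
\]
Then $d=O(t^{-k})$ and $c=O(t^{-L})$, and \eqref{eq:scalar} gives
\[
\frac d{dt}\sum_{j=0}^{k-1}(-1)^j\psi^{(j)}\sx^{(k-1-j)}=\psi\,t^{-L}.
\]
Under \eqref{eq:orbit}, the sum is bounded along a sequence $t_i\to\infty$ with $\psi(t_i)=1$. On the other hand, $\psi t^{-L}$ is positive, and it is at least $1$ wherever $\sin\log(1+\log t)\ge\frac12$. That set has infinite measure, so the sum tends to $+\infty$. This is a contradiction.

\subsection{Proof of Items (6) and (7)}

For Item (6), take $H=\omega\cdot p+\frac12(1+e^{-\Omega_*t})\Mhyp\cdot z^2$. Let $\mathsf l\ne0$ be a linear form with $\mathsf l\Lambda=\Omega_*\mathsf l$. Along any orbit, every solution of the linearized equation satisfies, for some constant $C$,
\[
\mathsf l(z)=C\exp\big(\Omega_*t-e^{-\Omega_*t}\big)=C\big(e^{\Omega_*t}-1+o(1)\big).
\]
Every model has a solution with $p=0$ and $\mathsf l(z)=e^{\Omega_*t}$. The difference does not tend to $0$ for any $C$, so \eqref{eq:type} fails.

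For Item (7), take $g=(-1)^k\sx^2$ and $P=0$. The function $f=t^{-k}/c_k$ satisfies $f^{(k)}=(-1)^kf^2$. So $\zeta=\sum_{j<k}f^{(k-1-j)}N^je'$ is a solution with $\sx=f$, and with $\sy=0$ when $k$ is odd. Thus both $(q,0,0)$ and $(q,0,e^{t\Lambda_0}\zeta(t))$ are asymptotic KAM tori. Their distance is at least a constant times $t^{-k}$. \qed

\appendix
\section{Integral equations with parameters}\label{app}

The following is a version of the uniform contraction principle. We include the proof because we need it without loss of derivatives. Let $\Theta$ be $\T^n$ or its product with an open ball, and let $\mathcal Y$ be the closed unit ball of a finite dimensional normed space.

\begin{lemma}\label{lem:fp}
Let $\sigma\ge1$. Let $h(\theta,t)$ and $f(\theta,\chi,t,s)$ be Borel functions, defined for $t,s\in I_T$ and of class $C^\sigma$ in $(\theta,\chi)\in\Theta\times\mathcal Y$. Assume that
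\begin{gather}
\sup|h|\le\tfrac12,\qquad\sup_t\int_T^\infty\sup_{\theta,\chi}\big(|f|+|\partial_\chi f|\big)\,ds\le\tfrac12,\label{eq:small}\\
\sup_t\Big(|h^t|_{C^\sigma}+\int_T^\infty|f(\cdot,t,s)|_{C^\sigma}\,ds\Big)<\infty.\label{eq:smooth}
\end{gather}
Then, for each $\theta$, the equation
\begin{equation}\label{eq:fp}
\chi(\theta,t)=h(\theta,t)+\int_T^\infty f(\theta,\chi(\theta,s),t,s)\,ds
\end{equation}
has a unique Borel solution with values in $\mathcal Y$, and $\sup_t|\chi^t|_{C^\sigma}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, the right-hand side is a $\frac12$-contraction on the Borel maps $I_T\to\mathcal Y$, in the supremum norm. By \eqref{eq:smooth}, its fixed point is Lipschitz in $\theta$, uniformly in $t$.

We use the following fact. Let $\mathcal L_j$ be integral operators whose kernels are bounded by $\sup_{\theta,\chi}|\partial_\chi f|$ and converge pointwise to the kernel of $\mathcal L$. Let $g_j\to g$ pointwise and boundedly. Then
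\begin{equation}\label{eq:dc}
(\Id-\mathcal L_j)^{-1}g_j\to(\Id-\mathcal L)^{-1}g\qquad\text{pointwise and boundedly.}
\end{equation}
Indeed, each term of the Neumann series converges by dominated convergence, and the $i$-th term is $O(2^{-i})$.

Let $\mathcal L_\theta$ be the operator with kernel $\partial_\chi f(\theta,\chi(\theta,s),t,s)$. By the mean value formula, difference quotients of $\chi$ in $\theta$ solve linear equations to which \eqref{eq:dc} applies. So, for $i=1$, the derivative $\eta_\theta=\partial_\theta^i\chi$ exists, is bounded, and solves
\begin{equation}\label{eq:der}
\eta_\theta=g_\theta+\mathcal L_\theta\eta_\theta .
\end{equation}
Here $g_\theta$ is $\partial^i_\theta h$ plus the integral of a finite sum. Each term of the sum is a derivative of $f$ of order at most $i$, applied to derivatives of $\chi$ of order less than $i$.

Suppose that this holds for some $i\le\sigma$. Then $\eta_\theta(t)$ is continuous in $\theta$ by \eqref{eq:dc}, and
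\[
(\Id-\mathcal L_{\theta'})(\eta_{\theta'}-\eta_\theta)=g_{\theta'}-g_\theta+(\mathcal L_{\theta'}-\mathcal L_\theta)\eta_\theta .
\]
If $i+1\le\sigma$, the difference quotients of the right-hand side converge pointwise and boundedly, by \eqref{eq:smooth} and dominated convergence. Then \eqref{eq:dc} gives \eqref{eq:der} at order $i+1$. If $i<\sigma<i+1$, the right-hand side is $O(|\theta'-\theta|^{\sigma-i})$ uniformly in $t$, and so is $\eta_{\theta'}-\eta_\theta$.
\end{proof}

\begin{remark}\label{rmk:joint}
In each application, the unscaled solution satisfies an ordinary differential equation whose right-hand side is continuous and locally bounded in $C^\sigma$. Its $\theta$-derivatives of order at most $\sigma$ are therefore locally Lipschitz in $t$, uniformly in $\theta$. Hence they are jointly continuous, and the solution is $C^1$ in $(\theta,t)$.
\end{remark}

\end{document}
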